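# Linear elliptic homogenization for arbitrary sign-changing potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the homogenized limits of $-\operatorname{div}(a_n\nabla u_n)+tV_nu_n+\nu u_n=f$ for arbitrary sequences of real potentials $V_n$, with no sign condition, no uniform bound and no lower bound on the spectrum. For non-real $t$ the limit is always local, and the effective potentials are exactly those given by a Nevanlinna representation in the coupling constant $t$. For potentials $\varepsilon^{-1}V(\cdot/\varepsilon)$ generated by a general set of points, we give a necessary and sufficient condition for the periodic formula to remain valid. Under this condition the solutions also converge in measure with respect to real $t$, although convergence may fail at every fixed real $t\ne0$.

## 1 Introduction

This article deals with the limit $\varepsilon\to0$ in the Schrödinger problem
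$$-\Delta u^\varepsilon+\frac t\varepsilon V(\cdot/\varepsilon)u^\varepsilon+\nu u^\varepsilon=f\ \text{ in }\Omega,\qquad u^\varepsilon=0\ \text{ on }\partial\Omega.\tag{1}$$
Here $\Omega\subset\mathbb R^d$ is bounded and open, $d\ge2$, $\nu\ge0$, $V$ is real and $t$ is a coupling constant.

For periodic $V$ of mean zero, the potential is replaced in the limit by $-t^2\langle|\nabla w_{per}|^2\rangle$, where $\Delta w_{per}=V$ [5, Chapter 1, Section 12]. Goudey and Le Bris [17] extended this result to potentials carried by a displaced lattice $X_k=k+Z_k$, with $Z$ bounded and subject to quantitative assumptions on its correlations. They left open the case of
$$V=\sum_k\varphi(\cdot-X_k)-c,\qquad\varphi\in\mathcal D(\mathbb R^d),\quad c\in\mathbb R,\tag{2}$$
for the general sets of points of Blanc, Le Bris and Lions [6]. These sets are only required to have no arbitrarily large clusters or holes, and to have correlations of all orders.

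Both [5] and [17] use a lower bound on the spectrum that is uniform in $\varepsilon$. General sets of points have no such bound. In the random setting, the known results cover divergences of bounded fields [22], Gaussian potentials [4, 25], and ergodic potentials of finite energy with imaginary coupling [18]. Borisov [7] characterizes the regime in which the coefficients converge as multipliers, so that no new term appears. The zero-order term created by drifts bounded in $L^2$ is studied in [8, 9].

For *nonnegative* potentials the theory is complete. Dal Maso and Mosco [12] showed that the limits are exactly the nonnegative measures vanishing on sets of zero capacity, and Dal Maso and Murat [13] allowed the principal part to vary as well. To our knowledge, no analogue was known for sign-changing potentials. At a single real coupling the direct analogue is false, since a tuned periodic potential of size $\varepsilon^{-2}$ changes even the principal part [3].

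We show that a complete classification does exist when all coupling constants are considered together. We then settle the question left open in [17].

### 1.1 The general case: mathematical setting and assumptions

Let $H=H^1_0(\Omega;\mathbb C)$, with $\|u\|^2=\int|\nabla u|^2+\nu|u|^2$. Its dual $H'$ has norm $\|\cdot\|_*$, the pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\|\cdot\|_p$ is the $L^p$ norm. Elements of $H$ are identified with quasi-continuous Borel representatives. We write $\mathbb C_+=\{\operatorname{Im}t>0\}$. We fix a radial $\eta\in\mathcal D(\mathbb R^d)$ with $\eta\ge0$ and $\int\eta=1$, and set $\eta_r=r^{-d}\eta(\cdot/r)$.

Fix $\alpha\in(0,1]$. A *coefficient* is a measurable field $a$ of real symmetric matrices with $\alpha\le a\le\alpha^{-1}$. Its operator is $A=-\operatorname{div}(a\nabla)+\nu$. We embed (1) in the problem
$$A_nu_n+tV_nu_n=f,\qquad u_n\in H,\tag{3}$$
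where the $a_n$ are coefficients and each $V_n$ belongs to $L^\infty(\Omega;\mathbb R)$. Nothing else is assumed.

Dividing (3) by $t$, testing with $\bar u_n$ and taking imaginary parts eliminates $V_n$. By the Lax–Milgram lemma, $T_n(t)=(A_n+tV_n)^{-1}$ therefore exists for $t\in\mathbb C_+$, and
$$\|T_n(t)\|_{H'\to H}\le\frac{|t|}{\alpha\operatorname{Im}t}.\tag{4}$$

A nonnegative Borel measure $\rho$ on $\Omega$ is *admissible* if $\int|v|^2d\rho\le C\|v\|^2$ for all $v\in\mathcal D(\Omega)$. It then vanishes on sets of zero capacity, and the inequality extends to $H$.

**Definition 1.** An *effective potential* $q$ consists of:

- a function $w\in H$, $w\ge0$, and the set $\omega=\{w>0\}$;
- a real vector field $F$ and a measure $\rho\ge0$ on $\omega$, such that $1_{\{w\ge\delta\}}(|F|^2dx+\rho)$ is admissible for every $\delta>0$;
- a function $N(t,x)$, holomorphic in $t\in\mathbb C_+$ and Borel in $x\in\omega$, with $\operatorname{Im}N\ge0$ and $|N(i,x)|\le1$.

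We write
$$q(t)=t\operatorname{div}F-t\,N(t,\cdot)\,\rho.\tag{5}$$

Let $H_c(\omega)$ be the space of $v\in H$ that vanish a.e., hence quasi-everywhere, on $\{w<\delta\}$ for some $\delta>0$. Let $H^1_0(\omega)$ be its closure in $H$. The *homogenized problem* for $(a,q)$ is
$$u\in H^1_0(\omega),\qquad\langle Au,v\rangle-t\int F\cdot\nabla(uv)\,dx-t\int N(t,x)\,uv\,d\rho=\langle f,v\rangle\quad\forall v\in H_c(\omega).\tag{6}$$

By Nevanlinna's theorem,
$$N(t,x)=\beta(x)+\int_{\mathbb R\cup\{\infty\}}\frac{t-s}{1+ts}\,\pi_x(ds),\tag{7}$$
where $\beta=\operatorname{Re}N(i,\cdot)$ and $\pi_x\ge0$ is a measurable family of measures of mass $\operatorname{Im}N(i,x)$. In particular $N(t,\cdot)$ is bounded, so that for fixed $v$ all the terms of (6) are continuous in $u\in H$.

The point $s=0$ in (7) gives the term $-t^2\rho$ of periodic homogenization. The point $s=\infty$ gives the strange term $+\rho$ of Cioranescu and Murat [10]. The other values of $s$ are resonances.

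For problem (1) we take $V\in L^\infty_{loc}(\mathbb R^d;\mathbb R)$ and write $V_\varepsilon=\varepsilon^{-1}V(\cdot/\varepsilon)$. We assume that there is a continuous function $\mathcal C$ such that
$$V(\cdot/\varepsilon)\,V(\cdot/\varepsilon+h)\rightharpoonup\mathcal C(h)\quad\text{weakly in }L^1_{loc}(\mathbb R^d),\quad\text{for }h=0\text{ and for a.e. }h.\tag{A}$$
This holds for (2) when the number of points per unit ball is bounded and the points have a density and a pair correlation. As in [17], these averages are taken over $B/\varepsilon$ and must not depend on the ball $B$.

The function $\mathcal C$ is positive definite (see Section 5.1), so $\mathcal C(h)=\int e^{i\xi\cdot h}\sigma(d\xi)$ for a finite measure $\sigma\ge0$. The analogue of $\langle|\nabla w_{per}|^2\rangle$ is
$$\mathcal M=\int_{\mathbb R^d}\frac{\sigma(d\xi)}{|\xi|^2}\in[0,+\infty].\tag{8}$$
It is the Coulomb energy per unit volume predicted by the pair correlation. The next condition says that there is no additional energy at large scales, up to corrections of vanishing capacity.

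**(E)** *For every real $\phi\in\mathcal D(\Omega)$ there are $\phi_\varepsilon$, bounded in $L^\infty$ and converging to $\phi$ in $H$, such that $\limsup_{\varepsilon\to0}\|V_\varepsilon\phi_\varepsilon\|_*^2\le\mathcal M\|\phi\|_2^2$.*

### 1.2 Main results

We say that $(a_n,V_n)$ *converges to* $(a,q)$ if $T_n(t)f$ converges weakly in $H$ to the solution of (6) for all $t\in\mathbb C_+$ and $f\in H'$. By Rellich's theorem, $T_n(t)$ then converges in operator norm on $L^2(\Omega)$.

**Theorem 1.** *Problem (6) has a unique solution for every coefficient $a$, every effective potential $q$, every $t\in\mathbb C_+$ and every $f\in H'$. Moreover:*

*(i) Every sequence $(a_n,V_n)$ has a subsequence converging to some pair $(a,q)$, where $a$ is the H-limit of $a_n$.*

*(ii) Every pair $(a,q)$ is the limit of some sequence $(a_n,V_n)$. If $a=\mathrm{Id}$, one can take $a_n=\mathrm{Id}$.*

For real $t$, problems (1) and (3) are well posed outside a countable set. Convergence *in measure* refers to Lebesgue measure in $t\in\mathbb R$.

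**Theorem 2.** *Assume (A), and let $u^\varepsilon(t)$ solve (1).*

*(i) If $\mathcal M=\infty$, then for all $f,g\in H'$ we have $u^\varepsilon(t)\rightharpoonup0$ for $t\in\mathbb C_+$, and $\langle g,u^\varepsilon(t)\rangle\to0$ locally in measure on $\mathbb R$.*

*(ii) If $\mathcal M<\infty$, let $u^*(t)\in H$ solve*
$$-\Delta u^*-t^2\mathcal Mu^*+\nu u^*=f.\tag{9}$$
*The following statements are equivalent.*

- *(a) Condition (E) holds.*
- *(b) For all $f\in H'$ and $t\in\mathbb C_+$, $u^\varepsilon(t)\rightharpoonup u^*(t)$ in $H$.*
- *(c) For all $f,g\in H'$, $\langle g,u^\varepsilon(t)-u^*(t)\rangle\to0$ locally in measure on $\mathbb R$.*
- *(d) The convergence in (c) holds on some set of positive measure.*

*(iii) Suppose that these statements hold, that $d\le3$, that $\Omega$ is of class $C^2$, and that $\limsup\|V_\varepsilon\|_*<\infty$. Then the solution operator of (1) converges to that of (9) in the operator norm of $L^2(\Omega)$, locally in measure.*

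Condition (E) can be checked on the geometry of the points, and it is automatic for ergodic media with $\mathcal M<\infty$.

**Corollary 1.** *(a) Assume (A) and*
$$\sum_{j\ge0}4^jD(2^j)<\infty,\qquad D(r)=\sup_{R\ge r}\frac1{|B_R|}\int_{B_R}|\eta_r*V|^2.\tag{D}$$
*Then $\mathcal M<\infty$, (E) holds, and $\limsup\|V_\varepsilon\|_*<\infty$.*

*(b) Let $V$ be a stationary ergodic field with locally bounded realizations and $\mathbb E\,V(0)^2<\infty$. Almost surely, (A) holds with $\mathcal C(h)=\mathbb E[V(0)V(h)]$. If $\mathcal M<\infty$, the conclusions of (a) hold almost surely.*

For (2), $D(r)$ measures the fluctuations of the density of points at scale $r$. Condition (D) is close to being necessary. Indeed, with $\lim_{R\to\infty}$ in place of $\sup_{R\ge r}$ the series equals $\int\sum_j4^j\hat\eta(2^j\xi)^2\,d\sigma$, which is finite if and only if $\mathcal M<\infty$. Part (b) and Theorem 2 identify the limit for every ergodic point process with locally finite second moments, with no mixing assumption.

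The last result shows that neither (E) nor the convergence in measure can be dispensed with.

**Theorem 3.** *Let $\varphi\in\mathcal D(\mathbb R^d)$ be real with $\sum_{k\in\mathbb Z^d}\varphi(\cdot-k)=1$, and let $c=1$ in (2). Each of the following occurs for some uniformly discrete, relatively dense set $\{X_k\}$ having the same correlations of all orders as $\mathbb Z^d$, for which (A) holds with $\mathcal M=0$.*

*(a) For every effective potential $q$, the pair $(\mathrm{Id},V_\varepsilon)$ converges to $(\mathrm{Id},q)$ along some sequence $\varepsilon\to0$.*

*(b) We have $\|V_\varepsilon\|_*\to0$, so that (E) holds. Yet for every real $t\neq0$, problem (1) with $f=1$ has no solution along some sequence $\varepsilon\to0$.*

Thus the hypotheses of [6] alone allow every limit listed in Theorem 1, and (E) is exactly what must be added to obtain (9) when $\mathcal M<\infty$.

Several ideas in the proofs are borrowed. Using solutions as test functions comes from [11, 13]. Herglotz representations in a material parameter go back, in homogenization, to [16, 24]. The condition $\mathcal M<\infty$ is that of Kipnis and Varadhan [21], as used in [18]. Section 4 relies on the boundary behaviour of Herglotz functions, in the spirit of [1, 2]. The main new point is that a single weight, built from the solutions at $t=i$, turns an arbitrary potential into a divergence with uniform bounds; see (15).

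Section 2 collects preliminaries, and Section 3 proves Theorem 1. Section 4 treats real couplings. Section 5 proves the results on problem (1).

## 2 Preliminaries

### 2.1 Multipliers and a priori estimates

We call $m\in H^1(\Omega)\cap L^\infty$ a *multiplier* if $|\nabla m|^2dx$ is admissible. The map $v\mapsto mv$ is then bounded on $H$.

Let $m$ be a multiplier, respectively an admissible measure, with compact support in $\Omega$. It maps $H^1(\mathbb R^d)$ boundedly into $H^1(\mathbb R^d)$, respectively $H^{-1}(\mathbb R^d)$. Since the translations $\tau_y$ are strongly continuous, for $v\in H$ we have
$$(\eta_\delta*m)v=\int\eta_\delta(y)\,\tau_y(m\,\tau_{-y}v)\,dy\ \xrightarrow[\delta\to0]{}\ mv\quad\text{in }H,\text{ respectively in }H'.\tag{10}$$
We also record a consequence of the Hölder and Sobolev inequalities:
$$\|(\operatorname{div}F)u\|_*\le C\|F\|_{L^{d+1}(\Omega)}\|u\|.\tag{11}$$

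The operator $K_n=A_n^{-1}V_n$ is compact on $H$ and self-adjoint for the scalar product $\langle A_nu,\bar v\rangle$. We have
$$T_n(t)=(1+tK_n)^{-1}A_n^{-1},\qquad\langle g,T_n(t)f\rangle=\langle f,T_n(t)g\rangle.\tag{12}$$

Let $\mathcal X$ be the set of holomorphic families $T:\mathbb C_+\to\mathcal L(H',H)$ satisfying (4), with the topology of convergence of all $\langle g,T(t)f\rangle$. By Montel's theorem and separability, $\mathcal X$ is compact and metrizable.

**Lemma 1.** *Let $\tau>0$, $f\in L^\infty(\Omega)$ and $\theta=T_n(i\tau)f$. With $C=C(\Omega,\alpha)$,*
$$\|\theta\|_\infty\le C\|f\|_\infty,\qquad\|v\nabla\theta\|_2\le C\|f\|_\infty\|v\|\quad\forall v\in H.$$

*Proof.* In the two tests below we take real parts, to which $V_n$ does not contribute. Testing with $(1-k/|\theta|)^+\bar\theta$, $k>0$, gives
$$\alpha\int|\nabla(|\theta|-k)^+|^2\le\int|f|\,(|\theta|-k)^+ ,$$
and Stampacchia's iteration yields the first bound. Testing with $v^2\bar\theta$, for real $v\in\mathcal D(\Omega)$, gives
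$$\|v\nabla\theta\|_2^2\le C\|\theta\|_\infty^2\|\nabla v\|_2^2+C\|f\|_\infty\|\theta\|_\infty\|v\|_2^2.$$
The second bound follows by density. ∎

### 2.2 Oscillating test functions

We use the following facts from [23]. Every sequence of coefficients has a subsequence that H-converges to a coefficient $a$. Along it, for $z\in H$, the solutions $z_n\in H$ of $\operatorname{div}(a_n\nabla z_n)=\operatorname{div}(a\nabla z)$ converge weakly to $z$. Moreover, whenever $u_n\rightharpoonup u$ in $H$,
$$a_n\nabla z_n\cdot\nabla u_n\to a\nabla z\cdot\nabla u\quad\text{in }\mathcal D'(\Omega).\tag{13}$$
Taking $z=u$ and expanding $a_n\nabla(u_n-z_n)\cdot\nabla(\bar u_n-\bar z_n)\ge0$, we obtain
$$\liminf\int m\,a_n\nabla u_n\cdot\nabla\bar u_n\ge\int m\,a\nabla u\cdot\nabla\bar u\qquad\text{for }0\le m\in\mathcal D(\Omega).\tag{14}$$

**Lemma 2.** *Let $a_n$ H-converge to $a$, and let $\psi\in\mathcal D(\Omega)$ be real. There are real multipliers $\psi_n$, bounded in $H$ and converging uniformly to $\psi$, such that whenever $u_n\rightharpoonup u$ and $v_n\rightharpoonup v$ in $H$,*
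$$\psi_nv_n\rightharpoonup\psi v\ \text{ in }H,\qquad\int v_n\,a_n\nabla u_n\cdot\nabla\psi_n\to\int v\,a\nabla u\cdot\nabla\psi.$$

*Proof.* Let $z_n$ be associated with $z=\psi$ as above. Then $y_n=z_n-\psi\rightharpoonup0$ solves $\operatorname{div}(a_n\nabla y_n)=\operatorname{div}((a-a_n)\nabla\psi)$, and $(a-a_n)\nabla\psi$ is uniformly bounded. By the De Giorgi–Nash estimate [15, Theorem 8.24], $y_n$ is locally uniformly Hölder continuous. Hence $y_n\to0$ locally uniformly.

Choose a real $\chi\in\mathcal D(\Omega)$ equal to $1$ near $\operatorname{supp}\psi$, and set $\psi_n=\chi z_n=\psi+\chi y_n$. For real $v\in\mathcal D(\Omega)$, testing with $y_n\chi^2v^2$ gives
$$\int\chi^2v^2|\nabla y_n|^2\le C\int\big(\chi^2v^2+y_n^2|\nabla(\chi v)|^2\big).$$
Consequently there are $\delta_n\to0$ such that
$$\|v\nabla\psi_n\|_2\le C\|v\|_2+\delta_n\|v\|\qquad\forall v\in H.$$

It follows that $\psi_nv_n$ is bounded in $H$, which gives the first assertion. In the second, the same inequality allows us to replace $v_n$ and $v$ by a fixed $v'\in\mathcal D(\Omega)$, with an error at most $C\|v-v'\|_2+o(1)$. For $v'$ the assertion follows from (13), since $z_n\nabla\chi\to0$ uniformly. ∎

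### 2.3 Uniqueness for the homogenized problem

**Lemma 3.** *Problem (6) has at most one solution.*

*Proof.* Let $u$ be a solution for $f=0$, and let $u_k\in H_c(\omega)$ converge to $u$. Set $v_k=\min(|u|,|u_k|)\,\bar u/|u|$, with $v_k=0$ where $u=0$. This is the projection of $\bar u$ onto the disc of radius $|u_k|$, so it is a Lipschitz function of $(u,u_k)$. Hence $v_k$ belongs to $H_c(\omega)$, is bounded in $H$, and converges weakly to $\bar u$.

Since $uv_k\ge0$, (6) gives
$$\operatorname{Im}\big(t^{-1}\langle Au,v_k\rangle\big)=\int\operatorname{Im}N\;uv_k\,d\rho\ge0.$$
In the limit, $\operatorname{Im}(t^{-1})\langle Au,\bar u\rangle\ge0$. As $\operatorname{Im}(t^{-1})<0$, we get $u=0$. ∎

## 3 Effective potentials: proof of Theorem 1

### 3.1 Compactness

We extract a subsequence along which $a_n$ H-converges to $a$ and $T_n\to T$ in $\mathcal X$. We shall construct $q$ such that $T(t)f$ solves (6).

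**Step 1: the weight.** Choose real $f_k\in L^\infty(\Omega)$ that span a dense subspace of $H'$ and satisfy $\sum_k\|f_k\|_\infty\le1$. Let $\theta_{n,k}=T_n(i)f_k$, and define
$$w_n=\sum_k|\theta_{n,k}|^2,\qquad e_n=1+\sum_k|\nabla\theta_{n,k}|^2,$$
$$J_n=\sum_k\operatorname{Im}(\bar\theta_{n,k}\,a_n\nabla\theta_{n,k}),\qquad b_n=\sum_k\operatorname{Im}(f_k\bar\theta_{n,k}).$$
Define $w,e,J,b$ by the same formulas from $a$ and $\theta_k=T(i)f_k$.

Test the equation for $\theta_{n,k}$ with $\bar\theta_{n,k}\phi$, for real $\phi\in\mathcal D(\Omega)$, take imaginary parts and sum over $k$. By linearity and density,
$$\int V_nw_n\phi=\int\big(b_n\phi-J_n\cdot\nabla\phi\big)\qquad\forall\phi\in H.\tag{15}$$

By Lemma 1, $w_n$ and $b_n$ are uniformly bounded, $w_n\rightharpoonup w$ in $H$, and $b_n\to b$ in $L^2$. We also have $|\nabla w_n|^2+|J_n|^2\le Ce_n$, and likewise without the index $n$.

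The measures $e_ndx$ have bounded mass and are admissible with a uniform constant. After a last extraction they converge vaguely to a finite admissible measure $\rho_0$. By lower semicontinuity, $\rho_0\ge e\,dx$. In particular, $w$ is a multiplier and $|J|^2dx$ is admissible.

**Step 2: a weighted limit equation.** Let $t\in\mathbb C_+$, $f\in H'$, $u_n=T_n(t)f$ and $u=T(t)f$. For real $\phi\in\mathcal D(\Omega)$, let $\phi_n$ be given by Lemma 2. We test (3) with $\phi_nw_n$ and apply (15) to $u_n\phi_n$:
$$\int\phi_n(a_n\nabla w_n-tJ_n)\cdot\nabla u_n+\int(w_na_n\nabla u_n-tu_nJ_n)\cdot\nabla\phi_n+\int(\nu w_n+tb_n)u_n\phi_n=\langle f,\phi_nw_n\rangle.$$

Every term except the first converges to the same expression without the index $n$. For the term containing $u_nJ_n$, apply Lemma 2 to each summand of $J_n$, using that $u_n\bar\theta_{n,k}\rightharpoonup u\bar\theta_k$ and $u_n\theta_{n,k}\rightharpoonup u\theta_k$ in $H$ by Lemma 1. The $k$-th summand is $O(\|f_k\|_\infty^2)$ uniformly in $n$, so the sum converges too. Therefore
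$$\begin{aligned}\langle Au-f,\phi w\rangle-t\int J\cdot\nabla(u\phi)={}&\int\phi\,(a\nabla w-tJ)\cdot\nabla u-t\int bu\phi\\&-\lim_n\int\phi\,(a_n\nabla w_n-tJ_n)\cdot\nabla u_n.\end{aligned}\tag{16}$$

By the Cauchy–Schwarz inequality, the right-hand side is bounded by $C_t\|f\|_*\|\phi\|_{L^2(\rho_0)}$, with $C_t$ locally bounded in $t$. Hence there is a unique $L(t)f\in L^2(\rho_0)$ such that
$$t^{-1}\langle Au-f,\phi w\rangle=\int J\cdot\nabla(u\phi)+\int\phi\,L(t)f\,d\rho_0.\tag{17}$$
By density, (17) holds for all $\phi\in H$. It also shows that $t\mapsto L(t)f$ is weakly holomorphic, hence holomorphic, with values in $L^2(\rho_0)$.

For $t=i$ and $f=f_k$ we have $|\nabla u_n|^2\le e_n$. The right-hand side of (16) is then bounded by $C\int|\phi|\,d\rho_0$. Thus
$$|L(i)f_k|\le C\quad\rho_0\text{-a.e., uniformly in }k.\tag{18}$$

**Step 3: locality and sign.** Let also $v_n=T_n(t)g$ and $v=T(t)g$. We claim that, for real $m\in\mathcal D(\Omega)$,
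$$\langle Au-f,mv\rangle=\langle Av-g,mu\rangle,\qquad\operatorname{Im}\big(t^{-1}\langle Au-f,m\bar u\rangle\big)\ge0\ \text{ if }m\ge0.\tag{19}$$
Let $m_n$ be given by Lemma 2. Both $\langle A_nu_n-f,m_nv_n\rangle$ and $\langle A_nv_n-g,m_nu_n\rangle$ equal $-t\int V_nm_nu_nv_n$. In their difference the term $\int m_na_n\nabla u_n\cdot\nabla v_n$ cancels, and the other terms converge by Lemma 2. This proves the identity.

Next, $t^{-1}\langle A_nu_n-f,m_n\bar u_n\rangle=-\int V_nm_n|u_n|^2$ is real. By Lemma 2 it equals
$$t^{-1}\big(\langle Au-f,m\bar u\rangle+d_n\big)+o(1),\qquad d_n=\int m\,(a_n\nabla u_n\cdot\nabla\bar u_n-a\nabla u\cdot\nabla\bar u)\in\mathbb R.$$
The inequality follows from (14) and $\operatorname{Im}(t^{-1})<0$.

By (10), the relations (19) extend to $m=\psi w$ for real $\psi\in\mathcal D(\Omega)$. We evaluate them using (17) with $\phi=\psi v$, $\psi u$ and $\psi\bar u$. The terms containing $J$ cancel in the identity and are real in the inequality. Since $\psi\ge0$ is arbitrary,
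$$v\,L(t)f=u\,L(t)g,\qquad\operatorname{Im}\big(\bar u\,L(t)f\big)\ge0\qquad\rho_0\text{-a.e.}\tag{20}$$

**Step 4: the Herglotz function.** The maps $U_k(t)=T(t)f_k$ and $L_k(t)=L(t)f_k$ are holomorphic with values in $L^2(\rho_0)$. Expand either of them as $\sum_pc_pz^p$, with $z=(t-i)/(t+i)$. For each $r<1$ we have $\sum_p\|c_p\|_{L^2(\rho_0)}r^p<\infty$, hence $\sum_p|c_p(x)|r^p<\infty$ for $\rho_0$-a.e. $x$. We thus obtain versions $U_k(t,x)$ and $L_k(t,x)$ that are Borel in $x$ and holomorphic in $t$.

Apply (20) for a countable dense set of values of $t$ and use continuity. Outside a single $\rho_0$-null set, for all $k$, $l$ and $t$,
$$U_lL_k=U_kL_l,\qquad\operatorname{Im}(\bar U_kL_k)\ge0,\qquad w(x)=\sum_k|U_k(i,x)|^2.$$

For $x\in\omega=\{w>0\}$ outside this set, let $k$ be the first index with $U_k(i,x)\ne0$. The function $N_0(t,x)=L_k(t,x)/U_k(t,x)$ is meromorphic in $t$ with nonnegative imaginary part, so it has no poles. It is Borel in $x$, and $L_l=N_0U_l$ for every $l$. We put $N_0=0$ on the null set. By (18) and Lemma 1,
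$$w\,|N_0(i,\cdot)|=\Big|\sum_l\bar\theta_l\,L(i)f_l\Big|\le C\qquad\rho_0\text{-a.e. in }\omega.$$

**Step 5: the homogenized equation.** Since $|J\cdot\nabla w|\le Ce$, we can write $J\cdot\nabla w\,dx=\beta_0\,\rho_0$ with $\beta_0$ real and bounded. On $\omega$ we set
$$F=J/w,\qquad\rho=C_0\,w^{-2}\rho_0,\qquad N=(wN_0-\beta_0)/C_0 .$$
For $C_0$ large, and after a modification on a null set, this is an effective potential.

Let $v\in H$ vanish on $\{w<\delta\}$. Since $1/\max(w,\delta)$ is a multiplier, we may take $\phi=v/\max(w,\delta)$ in (17). Then $\phi w=v$ and
$$J\cdot\nabla(u\phi)=F\cdot\nabla(uv)-w^{-2}(J\cdot\nabla w)\,uv.$$
For $f=f_k$ we have $L(t)f=N_0u$ on $\omega$, so (17) becomes the equation in (6). It extends to all $f\in H'$ by linearity and continuity.

**Step 6: the boundary condition.** The function $(1-\delta/|\theta_k|)^+\theta_k$ vanishes on $\{w<\delta^2\}$ and converges weakly to $\theta_k$ as $\delta\to0$. Hence $T(i)$ takes its values in $H^1_0(\omega)$.

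Let $g\in H'$ be real and vanish on $H^1_0(\omega)$. Then
$$\alpha\|T_n(i)g\|^2\le\operatorname{Re}\langle g,T_n(i)g\rangle\to0.$$
By (12), $T_n(t)g=(1+iK_n)(1+tK_n)^{-1}T_n(i)g$. This tends to $0$, because $(1+is)/(1+ts)$ is bounded for $s\in\mathbb R$. Therefore $\langle g,T(t)f\rangle=\langle f,T(t)g\rangle=0$ for all $f$. As $H^1_0(\omega)$ is closed and stable under conjugation, $T(t)f\in H^1_0(\omega)$.

Together with Lemma 3, this proves (i). ∎

### 3.2 Every effective potential is a limit

Call $q$ *global* if $w$ is continuous and positive in $\Omega$ and $|F|^2dx+\rho$ is admissible. The weight $w$ then plays no role, $q(t)$ is bounded from $H$ to $H'$, and $\operatorname{Im}(t^{-1}\langle q(t)u,\bar u\rangle)\le0$. By the Lax–Milgram lemma, $T_q(t)=(A+q(t))^{-1}$ defines an element of $\mathcal X$. Sums of global potentials are global.

In Steps 1–3 we assume that $a$ is constant on each cube of a dyadic grid. We call a global $q$ *attainable* if $T_q$ is a limit of families $T_{tV_n}$ with $V_n\in L^\infty(\Omega;\mathbb R)$. Since $\mathcal X$ is metrizable, $q$ is attainable whenever $T_{q_m}\to T_q$ with each $q_m$ attainable.

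**Step 1: two approximation principles.** If $q_m(t)u\to q(t)u$ in $H'$ for all $t$ and $u$, then $T_{q_m}\to T_q$ by (4) and the resolvent identity. This applies to each of the following successive approximations.

- An admissible measure is approximated by cutting it off near $\partial\Omega$, then by mollifying it as in (10), and then by nonnegative combinations of indicators of small dyadic cubes $Q\Subset\Omega$.
- The term $\operatorname{div}F$ is approximated by setting $F=0$ on $S=\{|F|>m\}$, and then by smoothing $F$ and using (11). The first operation is justified by
$$\Big|\int_SF\cdot\nabla(uv)\Big|\le C\big(\|Fu\|_{L^2(S)}+\|\nabla u\|_{L^2(S)}\big)\|v\|.$$

Next, call a global $q'$ *bounded* if $q'(t)\in L^\infty(\Omega)$ for each $t$. In that case $T_{q_m}\to T_q$ implies $T_{q_m+q'}\to T_{q+q'}$. Indeed, $u_m=T_{q_m+q'}f$ is bounded in $H$ and satisfies $u_m=T_{q_m}(f-q'u_m)$, and $q'$ is compact from $H$ to $H'$.

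It follows that the sum of two bounded attainable potentials $q,q'$ is attainable. If $tV_m$ and $tV'_l$ approximate them, consider $tV_m+tV_l'$ and let first $m$ and then $l$ tend to infinity.

**Step 2: one resonance.** Let $Q\Subset\Omega$ be a cube on which $a$ is constant, let $c>0$, and let $s\in\mathbb R\setminus\{0\}$. We show that
$$q(t)=\lambda\,c\,1_Q,\qquad\lambda=\frac{ts}{1+ts},$$
is attainable. We use the construction of [10], in its Robin variant [20].

Divide $Q$ into $m^d$ cells of side $\ell$. In each cell take two concentric balls for the metric $a^{-1}$. The outer one has radius a fixed small multiple of $\ell$. The inner one is chosen so that its $a$-capacity relative to the outer one is $c\ell^d$, which is possible because $d\ge2$.

Let $p_m$ equal $1$ on the inner balls, vanish outside the outer balls, and be $a$-harmonic in between. Its energy is $c|Q|$, and the Poincaré inequality on each cell gives $p_m\rightharpoonup0$ in $H$. Moreover,
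$$-\operatorname{div}(a\nabla p_m)=\mu_m-\gamma_m,$$
where $\mu_m$ and $\gamma_m$ are the uniform measures, in this metric, of mass $c\ell^d$ on the inner and outer spheres. The trace and Poincaré–Wirtinger inequalities on each cell give $\|\gamma_m-c1_Q\|_*\le C\ell$.

By Step 1, $ts\mu_m$ is attainable. Let $u_m=T_{ts\mu_m}(t)f$, and test its equation with $(1-\lambda p_m)\phi$, where $\phi\in\mathcal D(\Omega)$. We have
$$\int\phi\,a\nabla u_m\cdot\nabla p_m=\langle\mu_m-\gamma_m,u_m\phi\rangle-\int u_m\,a\nabla\phi\cdot\nabla p_m,$$
and the last integral tends to $0$. The terms containing $\mu_m$ cancel, because $ts(1-\lambda)=\lambda$. Every weak limit $u$ of $u_m$ therefore satisfies $Au+\lambda c1_Qu=f$, as claimed.

**Step 3: global potentials.** By Steps 1 and 2, every finite sum
$$t\operatorname{div}F+t\mu+\sum_l\frac{ts_l}{1+ts_l}\,\rho_l\tag{21}$$
is attainable, provided that $|F|^2dx$, $|\mu|$ and the $\rho_l$ are admissible.

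Let $q$ be global. Take a continuous partition of unity $(\chi_l)$ of the circle $\mathbb R\cup\{\infty\}$, and points $s_l\in\operatorname{supp}\chi_l\setminus\{0,\infty\}$. In (7), replace $\pi_x$ by $\sum_l(\int\chi_l\,d\pi_x)\,\delta_{s_l}$. As the supports shrink, the resulting function converges to $N(t,\cdot)$ uniformly in $x$, for each $t$. The corresponding potential has the form (21), since
$$-t\,\frac{t-s}{1+ts}=-\frac ts+\frac{1+s^2}{s^2}\,\frac{ts}{1+ts}.$$
Hence $q$ is attainable.

**Step 4: the general case.** Let $\mathcal T\subset\mathcal X$ be the closure of the set of all families $(A'+tV)^{-1}$, where $A'$ has an arbitrary coefficient and $V\in L^\infty(\Omega;\mathbb R)$. A general coefficient $a$ is the a.e. limit of its dyadic averages. By Step 3 and the resolvent identity, $T_q\in\mathcal T$ for every $a$ and every global $q$.

Given an arbitrary effective potential, consider the global potentials
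$$q_{m,k}(t)=t\operatorname{div}\big(1_{\{w\ge1/m\}}F\big)-tN\,1_{\{w\ge1/m\}}\rho+k\,1_{\{w<1/m\}}.$$
Let $T^m$ be a cluster point of $T_{q_{m,k}}$ as $k\to\infty$, and let $T$ be a cluster point of $T^m$. Then $T\in\mathcal T$.

The computation leading to (4) bounds $k\int_{\{w<1/m\}}|T_{q_{m,k}}(t)f|^2$ uniformly in $k$. So $T^m(t)f\in H_c(\omega)$, and $T(t)f\in H^1_0(\omega)$. For fixed $v\in H_c(\omega)$ and large $m$, the equation for $q_{m,k}$ tested with $v$ is the equation in (6). It passes to weak limits, so $T(t)f$ solves (6).

This proves existence and (ii). If $a=\mathrm{Id}$, no other coefficient has been used. ∎

## 4 Real coupling constants

### 4.1 Convergence in measure

**Proposition 1.** *Assume that $T_n\to T$ in $\mathcal X$. For real $f\in H'$, set $E_n(t)=\langle f,T_n(t)f\rangle$ and $E(t)=\langle f,T(t)f\rangle$. The boundary value $E(t+i0)$ exists for a.e. real $t$. On a bounded measurable set $I\subset\mathbb R$, the sequence $E_n$ converges in measure if and only if $E(t+i0)$ is real a.e. in $I$. The limit is then $E(t+i0)$.*

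*Proof.* Let $(v_j)$ be an orthonormal basis of real eigenvectors of $K_n$, with eigenvalues $s_j$. Then
$$\Phi_n(t)=tE_n(t)=\sum_j\frac{t}{1+ts_j}\,\langle f,v_j\rangle^2.$$
This function has nonnegative imaginary part in $\mathbb C_+$ and is real on $\mathbb R$ outside its poles. Its limit $\Phi=tE$ is a Herglotz function, so it has finite boundary values a.e.

For $\xi\ge0$, the functions $e^{i\xi\Phi_n}$ and $e^{i\xi\Phi}$ are bounded by $1$ in $\mathbb C_+$ and are the Poisson integrals of their boundary values. The Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Hence $e^{i\xi\Phi_n}\to e^{i\xi\Phi(\cdot+i0)}$ weakly-$\star$ in $L^\infty(\mathbb R)$.

If $E_n$ converges in measure on $I$, the limit for $\xi=1$ has modulus one on $I$. So $\Phi(\cdot+i0)$ is real there.

Conversely, if $\Phi(\cdot+i0)$ is real on $I$, then $\int_Ie^{i\xi(\Phi_n-\Phi)}dt\to|I|$ for each $\xi\ge0$. Integrating against $e^{-\xi}d\xi$ and taking real parts gives
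$$\int_I\frac{dt}{1+(\Phi_n-\Phi)^2}\to|I|,$$
which is convergence in measure. ∎

**Remark 1.** Complex couplings are unavoidable in Theorem 1. The choice $N=i$, $\rho=dx$, $F=0$ gives $q(t)=-it$, which is a limit of real potentials. By Proposition 1, for $f\ne0$ no subsequence of the corresponding $E_n$ converges in measure on any set of positive measure.

**Remark 2.** Suppose that $\sup_n\|T_n(t_0)\|_{H'\to H}<\infty$ for some real $t_0\ne0$, as in [5, 17]. By (12), $T_n$ is then uniformly bounded in a complex neighbourhood of $t_0$. Vitali's theorem extends the convergence from $\mathbb C_+$ to $t_0$ itself.

### 4.2 Operator norm estimates in dimensions two and three

**Proposition 2.** *Let $d\le3$, let $\Omega$ be of class $C^2$, let $a_n=\mathrm{Id}$, and assume that $\sup_n\|V_n\|_*<\infty$. Let $P_m$ be the projection onto the first $m$ Dirichlet eigenfunctions of $-\Delta$. For each compact interval $I\subset\mathbb R\setminus\{0\}$,*
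$$\lim_{m\to\infty}\sup_n\int_I\|T_n(t)-P_mT_n(t)P_m\|_{L^2\to L^2}^{1/2}\,dt=0.$$

*Proof.* **Step 1: a weak-type inequality.** The Boole–Loomis inequality [14] states that, for real $c_j$ and $s_j$,
$$\Big|\Big\{x\in\mathbb R:\Big|\sum_j\frac{c_j}{s_j-x}\Big|>\lambda\Big\}\Big|\le\frac C\lambda\sum_j|c_j|.$$
It implies that, for vectors $h_j$ in a real Hilbert space,
$$\int_I\Big\|\sum_j\frac{t\,h_j}{1+ts_j}\Big\|^{1/2}dt\le C_I\Big(\sum_j\|h_j\|\Big)^{1/2}.\tag{22}$$
For scalars, put $x=-1/t$ and integrate the distribution function. For finitely many vectors, apply the scalar case to their products with a standard Gaussian vector $\xi$. Then take expectations, using $\mathbb E|(h,\xi)|^p=c_p\|h\|^p$ and Jensen's inequality. Fatou's lemma gives the case of infinite sums.

**Step 2: a Hilbert–Schmidt bound.** Let $B_n=A^{-1}V_nA^{-1}:L^2(\Omega)\to H$ and $Q_m=1-P_m$. We claim that
$$\sup_n\|B_n\|_{HS}<\infty,\qquad\lim_{m\to\infty}\sup_n\|B_nQ_m\|_{HS}=0.\tag{23}$$
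Embed $\overline\Omega$ in a flat torus $\mathbb T$. Write $V_n=\operatorname{div}F_n$ with $F_n$ bounded in $L^2(\Omega)$, and extend $V_n$ to $W_n=\operatorname{div}(1_\Omega F_n)$, which is bounded in $H^{-1}(\mathbb T)$.

By elliptic regularity, $A^{-1}$ followed by an extension operator maps $L^2(\Omega)$ boundedly into $H^2(\mathbb T)$. It thus defines a compact operator $S:L^2(\Omega)\to H^{7/4}(\mathbb T)$.

With $\langle k\rangle^2=1+|k|^2$, multiplication by $W_n$ from $H^{7/4}(\mathbb T)$ to $H^{-1}(\mathbb T)$ has squared Hilbert–Schmidt norm at most
$$C\sum_p|\hat W_n(p)|^2\sum_k\langle k\rangle^{-7/2}\langle p+k\rangle^{-2}\le C\sum_p\frac{|\hat W_n(p)|^2}{\langle p\rangle^2}\sum_k\langle k\rangle^{-7/2}.$$
Here we used $\langle p\rangle^2\le2\langle k\rangle^2+2\langle p+k\rangle^2$ and Hölder's inequality. The last sum is finite because $d\le3$. Thus $B_n=S_nS$ with $\|S_n\|_{HS}$ bounded. Since $\|SQ_m\|\to0$, (23) follows.

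**Step 3: conclusion.** The adjoint $B_n^*$ is $K_n$, viewed as a map from $H$ to $L^2$. With $v_j$ and $s_j$ as in Proposition 1, put $g_j=B_n^*v_j$. The identity $(1+tK)^{-1}=1-tK+t^2K(1+tK)^{-1}K$ gives, on $L^2(\Omega)$,
$$T_n(t)Q_m=A^{-1}Q_m-tB_nQ_m+t\sum_j\frac t{1+ts_j}\,(\,\cdot\,,Q_mg_j)_{L^2}\,g_j.$$
We have $\sum_j\|g_j\|_2\|Q_mg_j\|_2\le\|B_n\|_{HS}\|B_nQ_m\|_{HS}$. By (23), and by (22) in the space of real Hilbert–Schmidt operators,
$$\sup_n\int_I\|T_n(t)Q_m\|^{1/2}dt\to0.$$
Finally, $T_n(t)$ is self-adjoint on $L^2$ for real $t$, so $\|T_n-P_mT_nP_m\|\le2\|T_nQ_m\|$. ∎

## 5 Homogenization results for general sets of points

In this section $a=\mathrm{Id}$, so $A$ is an isometry from $H$ onto $H'$. We write $T_\varepsilon(t)=(A+tV_\varepsilon)^{-1}$.

### 5.1 Approximate correctors

We repeatedly use a consequence of the Dunford–Pettis and Egorov theorems. On a bounded set, if $p_\varepsilon\rightharpoonup p$ in $L^1$ and if $v_\varepsilon$ is uniformly bounded and converges to $v$ in measure, then $\int p_\varepsilon v_\varepsilon\to\int pv$.

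In particular, after translating the test function by $\varepsilon y$, (A) gives $V(\cdot/\varepsilon-y)V(\cdot/\varepsilon-y')\rightharpoonup\mathcal C(y-y')$ for a.e. value of $y-y'$. For compactly supported $k\in L^1(\mathbb R^d)$, dominated convergence then gives
$$|k*V|^2(\cdot/\varepsilon)\rightharpoonup\iint k(y)\bar k(y')\,\mathcal C(y-y')\,dy\,dy'.$$
So $\mathcal C$ is positive definite. For real $k$ we obtain, weakly in $L^1_{loc}$,
$$|k*V|^2(\cdot/\varepsilon)\rightharpoonup\int|\hat k|^2d\sigma,\qquad\big(V\,(k*V)\big)(\cdot/\varepsilon)\rightharpoonup\int\hat k\,d\sigma.\tag{24}$$

Let $\chi_r=\eta_r*\eta_r$, and let $\Gamma$ be the fundamental solution of $-\Delta$. By Newton's theorem, $k_r=\Gamma-\Gamma*\chi_r$ has compact support. It belongs to $W^{1,1}$, and $\hat k_r(\xi)=(1-\hat\eta(r\xi)^2)/|\xi|^2$. The *approximate corrector* $g_r=k_r*V$ satisfies
$$-\Delta g_r=V-\chi_r*V.\tag{25}$$

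Set $\mathcal M_r=\int\hat k_r\,d\sigma$ and $\mathcal M_r'=\int|\xi|^2\hat k_r^2\,d\sigma$. Then $\mathcal M'_r\le\mathcal M_r\le\mathcal M$. Since $\hat k_r(0)$ is a positive multiple of $r^2$, Fatou's lemma gives $\mathcal M_r\to\mathcal M$ as $r\to\infty$, even if $\sigma$ has an atom at $0$. If $\mathcal M<\infty$, then also $\mathcal M_r'\to\mathcal M$.

For real $\phi\in\mathcal D(\Omega)$ and fixed $r$, let $\psi_\varepsilon=\varepsilon\phi\,g_r(\cdot/\varepsilon)$. By (24),
$$\psi_\varepsilon\rightharpoonup0\ \text{ in }H,\qquad\|\psi_\varepsilon\|^2\to\mathcal M_r'\|\phi\|_2^2,\qquad V_\varepsilon\psi_\varepsilon\rightharpoonup\mathcal M_r\phi\ \text{ in }L^1.\tag{26}$$

### 5.2 Proof of Theorem 2

Since $\mathcal X$ is compact, convergence in $\mathbb C_+$ follows once its cluster points $T$ are identified. By analyticity and density, it suffices to identify $u=T(t)f$ for $t=i\tau$, $\tau>0$, and $f\in L^\infty(\Omega)$. Along the corresponding sequence, $u^\varepsilon$ is bounded in $L^\infty$ by Lemma 1 and converges to $u$ in $L^2$. Hence
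$$\int V_\varepsilon\psi_\varepsilon u^\varepsilon\to\mathcal M_r\int u\phi.\tag{27}$$

**Step 1: proof of (i).** The equation gives $\|V_\varepsilon u^\varepsilon\|_*\le2\|f\|_*/\tau$. By (26) and (27), $\mathcal M_r|\int u\phi|\le C\mathcal M_r^{1/2}$ with $C$ independent of $r$. If $\mathcal M=\infty$, it follows that $u=0$. Proposition 1 and polarization give the assertion for real $t$.

**Step 2: (a) implies (b).** Let $\phi_\varepsilon$ be given by (E). Expanding the square and using (26),
$$\limsup_{\varepsilon\to0}\|V_\varepsilon\phi_\varepsilon-A\psi_\varepsilon\|_*^2\le(\mathcal M-2\mathcal M_r+\mathcal M'_r)\|\phi\|_2^2=:\delta_r^2,$$
and $\delta_r\to0$. Testing (1) with $\phi_\varepsilon-t\psi_\varepsilon$ gives
$$\langle Au^\varepsilon,\phi_\varepsilon\rangle+t\langle V_\varepsilon\phi_\varepsilon-A\psi_\varepsilon,u^\varepsilon\rangle-t^2\int V_\varepsilon\psi_\varepsilon u^\varepsilon=\langle f,\phi_\varepsilon-t\psi_\varepsilon\rangle.$$
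By (27), $|\langle Au-t^2\mathcal M_ru-f,\phi\rangle|\le C\delta_r$. Letting $r\to\infty$, we obtain (9).

**Step 3: (b) implies (a).** For $0<\tau\le1$, let $f_\tau=A\phi+\tau^2\mathcal M\phi$ and $\phi_{\varepsilon,\tau}=T_\varepsilon(i\tau)f_\tau$. These functions are uniformly bounded by Lemma 1, and $\phi_{\varepsilon,\tau}\rightharpoonup\phi$ as $\varepsilon\to0$ by (b). Since $V_\varepsilon$ is real,
$$\|\phi_{\varepsilon,\tau}\|^2=\operatorname{Re}\langle f_\tau,\bar\phi_{\varepsilon,\tau}\rangle\to\|\phi\|^2+\tau^2\mathcal M\|\phi\|_2^2,$$
$$\|\phi_{\varepsilon,\tau}\|^2+\tau^2\|V_\varepsilon\phi_{\varepsilon,\tau}\|_*^2=\|f_\tau\|_*^2=\|\phi\|^2+2\tau^2\mathcal M\|\phi\|_2^2+\tau^4\mathcal M^2\|\phi\|_*^2.$$
Therefore
$$\|\phi_{\varepsilon,\tau}-\phi\|^2\to\tau^2\mathcal M\|\phi\|_2^2,\qquad\|V_\varepsilon\phi_{\varepsilon,\tau}\|_*^2\to\mathcal M\|\phi\|_2^2+\tau^2\mathcal M^2\|\phi\|_*^2.$$
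Letting $\tau=\tau(\varepsilon)$ tend to $0$ slowly enough gives (E).

**Step 4: real couplings.** Let $T^*(t)=(A-t^2\mathcal M)^{-1}$. For real $f$, the function $\langle f,T^*(t)f\rangle$ has real boundary values a.e. So (b) implies (c), by Proposition 1 and polarization. Clearly (c) implies (d).

Assume (d), and let $T$ be a cluster point of $T_\varepsilon$. For real $f$, consider the Herglotz functions $\Phi=t\langle f,Tf\rangle$ and $\Phi^*=t\langle f,T^*f\rangle$. By Proposition 1, their boundary values agree on a set of positive measure. The bounded holomorphic function $(\Phi+i)^{-1}-(\Phi^*+i)^{-1}$ therefore vanishes identically, by the F. and M. Riesz uniqueness theorem. Hence $T=T^*$, which is (b).

Finally, (c) gives $P_mT_\varepsilon P_m\to P_mT^*P_m$ in measure for each $m$. Since $T^*(t)$ is compact on $L^2$, (iii) follows from Proposition 2. ∎

### 5.3 Proof of Corollary 1

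For dyadic $r$, set
$$\kappa_r=\limsup_{\varepsilon\to0}\big\|\varepsilon^{-1}(\chi_r*V)(\cdot/\varepsilon)\big\|_*.$$

**Step 1: it suffices to show that $\kappa_r\to0$.** By (24), $\varepsilon g_r(\cdot/\varepsilon)$ is bounded in $H^1(\Omega)$ and tends to $0$ in $L^2$. Hence (25) gives $\limsup\|V_\varepsilon\|_*<\infty$ and
$$V_\varepsilon\phi=A\psi_\varepsilon+\varepsilon^{-1}(\chi_r*V)(\cdot/\varepsilon)\,\phi+o(1)\quad\text{in }H'.$$
By (26), $\mathcal M_r\|\phi\|_2^2=\lim\int V_\varepsilon\phi\psi_\varepsilon\le C\mathcal M_r^{1/2}$ with $C$ independent of $r$. So $\mathcal M<\infty$. Moreover,
$$\limsup\|V_\varepsilon\phi\|_*\le\mathcal M^{1/2}\|\phi\|_2+C_\phi\kappa_r.$$
Letting $r\to\infty$ gives (E) with $\phi_\varepsilon=\phi$.

**Step 2: proof of (a).** Let $v\in\mathcal D(\Omega)$ and $\tilde v=v(\varepsilon\,\cdot)$. For small $\varepsilon$, let $L\ge r$ be the dyadic number with $1\le\varepsilon L<2$. Summing over dyadic $\ell$,
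$$\int(\chi_r*V)\tilde v=\sum_{r\le\ell<L}\int\big((\eta_\ell+\eta_{2\ell})*V\big)\big((\eta_\ell-\eta_{2\ell})*\tilde v\big)+\int(\eta_L*V)(\eta_L*\tilde v).$$
All the integrands are supported in $B_{CL}$, and $\int_{B_{CL}}|\eta_\ell*V|^2\le CL^dD(\ell)$ for $\ell\le L$. Since $\hat\eta(\xi)=1+O(|\xi|^2)$, Plancherel's theorem and the Poincaré inequality give
$$\sum_\ell\ell^{-2}\|(\eta_\ell-\eta_{2\ell})*\tilde v\|_2^2+L^{-2}\|\tilde v\|_2^2\le C\|\nabla\tilde v\|_2^2.$$
By the Cauchy–Schwarz inequality and rescaling, $\kappa_r^2\le C\sum_{\ell\ge r}\ell^2D(\ell)$, which tends to $0$.

**Step 3: proof of (b).** By the ergodic theorem [19, Theorem 7.2], if $Y$ is an integrable stationary ergodic field, then almost surely $Y(\cdot/\varepsilon)\rightharpoonup\mathbb EY$ in $L^1_{loc}$. With Fubini's theorem, this gives (A).

Assume $\mathcal M<\infty$. By the spectral theorem, as $r\to\infty$, $\chi_r*V$ tends to $0$ in $L^2(\mathbb P)$ and $\nabla g_r$ converges in $L^2(\mathbb P)$ to a stationary field $G$. Then (25) gives $\chi_r*V=\operatorname{div}(\nabla g_r-G)$. By the ergodic theorem again, almost surely $\kappa_r^2\le|\Omega|\,\mathbb E|\nabla g_r-G|^2\to0$. ∎

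### 5.4 Proof of Theorem 3

**Step 1: encoding potentials in a set of points.** Given real vector fields $\zeta_j\in\mathcal D(\mathbb R^d\setminus\{0\})^d$, $j\ge1$, we set
$$X_k=k+Z(k)\quad(k\in\mathbb Z^d),\qquad Z(y)=-\sum_j\zeta_j(\varepsilon_jy).$$
The scales $\varepsilon_j\to0$ will be such that the summands have disjoint supports. Since $\sum_k\varphi(\cdot-k)=1$, we then have $V=\operatorname{div}G$, where $G=\sum_jG_j$ and
$$G_j(y)=\sum_k\zeta_j(\varepsilon_jk)\int_0^1\varphi\big(y-k+s\zeta_j(\varepsilon_jk)\big)\,ds.$$
Only indices with $|k-y|\le C_j$ contribute. Replacing $\zeta_j(\varepsilon_jk)$ by $\zeta_j(\varepsilon_jy)$ costs at most $C_j\varepsilon_j$ and turns the sum into $\zeta_j(\varepsilon_jy)$. So, as $\varepsilon_j\to0$, the field $G_j(\cdot/\varepsilon_j)$ converges uniformly to $\zeta_j$, and its support lies within $C_j\varepsilon_j$ of that of $\zeta_j$.

We choose scales $\varepsilon_j<\varepsilon_j'<\varepsilon_{j-1}/2$ inductively, starting from $\varepsilon_0=1$. The field $\sum_{i<j}G_i$ is bounded and compactly supported. We first take $\varepsilon'_j$ such that its rescaling has $L^{d+1}$ norm at most $2^{-j}$ for all $\varepsilon\le\varepsilon_j'$. We then take $\varepsilon_j$ so small that:

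- $\varepsilon_j\|\nabla\zeta_j\|_\infty\le2^{-j-1}$;
- $G_j(\cdot/\varepsilon_j)-\zeta_j$ has norm at most $2^{-j}$ in $L^2$ and in $L^{d+1}$;
- the supports of $G_j$ and $\zeta_j(\varepsilon_j\cdot)$ avoid a ball centred at $0$ that contains $\Omega/\varepsilon_j'$ and all earlier supports.

By (11), in the norm of $\mathcal L(H,H')$,
$$V_{\varepsilon_j}-\operatorname{div}\zeta_j\to0,\qquad V_{\varepsilon_j'}\to0.\tag{28}$$

The map $Z$ is $\frac12$-Lipschitz, so $\{X_k\}$ is uniformly discrete and relatively dense. Moreover $\nabla Z\to0$ at infinity. Hence $Z(y)=o(|y|)$, and on balls of fixed radius far from the origin the set is arbitrarily close to a translate of $\mathbb Z^d$. All its correlations are therefore those of $\mathbb Z^d$, and $V\to0$ at infinity. In particular, (A) holds with $\mathcal C=0$.

**Step 2: proof of (a).** Choose $(\zeta_j)$ dense in $L^{d+1}(\Omega;\mathbb R^d)$. Every $U\in L^\infty(\Omega;\mathbb R)$ is the divergence of a bounded field. By (11) and (28), $T_{tU}$ is a cluster point of $(T_{\varepsilon_j})$. The set of cluster points is closed, so Theorem 1(ii) gives the result.

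**Step 3: proof of (b).** Fix a ball $B\Subset\Omega\setminus\{0\}$. The quantity $\|\nabla(v^2)\|_2$ is unbounded over real $v\in\mathcal D(B)$ with $\|v\|=1$. Otherwise, iterating $\|v^2\|\le C\|v\|^2$ would give $H_0^1(B)\subset L^\infty$, which is false for $d\ge2$. We can thus choose such functions $v_j$, and multiples $\zeta_j$ of $\nabla(v_j^2)$, with
$$\|\zeta_j\|_2\le2^{-j},\qquad(-1)^j\int v_j^2\operatorname{div}\zeta_j\ge j.$$
In Step 1 we also require that $G_j(\cdot/\varepsilon_j)$ be supported in $B$.

The field $G_j(\cdot/\varepsilon)$ vanishes on $\Omega$ unless $\varepsilon/\varepsilon_j\le C$. Its $L^2$ norm is at most $2^{1-j}(\varepsilon/\varepsilon_j)^{d/2}$. Dominated convergence in $j$ gives $\|V_\varepsilon\|_*\le\|G(\cdot/\varepsilon)\|_{L^2(\Omega)}\to0$.

Now fix a real $t\ne0$. By (28), the lowest eigenvalue of $A+tV_\varepsilon$ is positive at $\varepsilon=\varepsilon_j'$ for all large $j$. Testing with $v_j$ shows that it is negative at $\varepsilon=\varepsilon_j$ for infinitely many $j$. It depends continuously on $\varepsilon$, so it vanishes along a sequence $\varepsilon\to0$. For these values of $\varepsilon$ the kernel contains a nonzero nonnegative function, which is not orthogonal to $f=1$. Hence (1) has no solution. ∎

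We end with two questions that remain open here. For $d\ge4$ and real $t$ we obtain only the weak convergence of Theorem 2(ii), and the best topology is not identified. Also, Lemmas 1 and 2 use the scalar nature of the equation, so the proof of Theorem 1 does not cover elliptic systems.

## References

[1] M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, *Moment analysis for localization in random Schrödinger operators*, Invent. Math. 163 (2006).

[2] M. Aizenman, S. Warzel, *On the ubiquity of the Cauchy distribution in spectral problems*, Probab. Theory Related Fields 163 (2015).

[3] G. Allaire, A. Piatnitski, *Homogenization of the Schrödinger equation and effective mass theorems*, Comm. Math. Phys. 258 (2005).

[4] G. Bal, *Homogenization with large spatial random potential*, arXiv:0809.1045.

[5] A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.

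[6] X. Blanc, C. Le Bris, P.-L. Lions, *A definition of the ground state energy for systems composed of infinitely many particles*, Comm. Partial Differential Equations 28 (2003).

[7] D. I. Borisov, *Homogenization for operators with arbitrary perturbations in coefficients*, arXiv:2206.09331.

[8] M. Briane, J. Casado-Díaz, *A class of second-order linear elliptic equations with drift: renormalized solutions, uniqueness and homogenization*, Potential Anal. 43 (2015).

[9] M. Briane, P. Gérard, *A drift homogenization problem revisited*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012).

[10] D. Cioranescu, F. Murat, *A strange term coming from nowhere*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.

[11] G. Dal Maso, A. Garroni, *New results on the asymptotic behavior of Dirichlet problems in perforated domains*, Math. Models Methods Appl. Sci. 4 (1994).

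[12] G. Dal Maso, U. Mosco, *Wiener's criterion and Γ-convergence*, Appl. Math. Optim. 15 (1987).

[13] G. Dal Maso, F. Murat, *Asymptotic behaviour and correctors for linear Dirichlet problems with simultaneously varying operators and domains*, Ann. Inst. H. Poincaré Anal. Non Linéaire 21 (2004).

[14] L. H. Loomis, *A note on the Hilbert transform*, Bull. Amer. Math. Soc. 52 (1946).

[15] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[16] K. Golden, G. Papanicolaou, *Bounds for effective parameters of heterogeneous media by analytic continuation*, Comm. Math. Phys. 90 (1983).

[17] R. Goudey, C. Le Bris, *Linear elliptic homogenization for a class of highly oscillating non-periodic potentials*, arXiv:2205.15600.

[18] Y. Gu, G. Bal, *Weak convergence approach for parabolic equations with large, highly oscillatory, random potential*, arXiv:1304.5005.

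[19] V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[20] S. Kaizu, *The Robin problems on domains with many tiny holes*, Proc. Japan Acad. Ser. A 61 (1985).

[21] C. Kipnis, S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).

[22] A. Lejay, *Homogenization of divergence-form operators with lower order terms in random media*, Probab. Theory Related Fields 120 (2001).

[23] F. Murat, L. Tartar, *H-convergence*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.

[24] L. Tartar, *Memory effects and homogenization*, Arch. Rational Mech. Anal. 111 (1990).

[25] N. Zhang, G. Bal, *Homogenization of the Schrödinger equation with large, random potential*, arXiv:1202.3181.
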